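\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\eps{\varepsilon}\def\m{\mathfrak{m}}\def\e{\mathbf{e}}
\DeclareMathOperator{\Disc}{Disc}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ed}{ed}

\title{Counting quintic fields with genus number one:\\ an improved error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Given a number field $K$, consider the extensions $Kk$, with $k/\Q$ abelian, in which no finite prime of $K$ ramifies. The largest of them is the genus field of $K$, and its degree over $K$ is the genus number $g_K$. The standard reference is \cite{ishida}.

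By the genus theory of Gauss, the quadratic fields with $g_K=1$ have density zero. McGown and Tucker \cite{MT} found a positive density in degree three, and McGown, Thorne, and Tucker \cite{MTT} did the same in degree five.

Write $\mathcal F^{(i)}(X)$ for the set of quintic fields, up to isomorphism, with $i$ complex places and $|\Disc(K)|\le X$. Let $N_g^{(i)}(X)$ count those with $g_K=1$. Bhargava \cite{B10} showed that $\#\mathcal F^{(i)}(X)\sim C^{(i)}X$, where
\[
C^{(i)}=d_i\prod_p(1+p^{-2}-p^{-4}-p^{-5}),\qquad (d_0,d_1,d_2)=(\tfrac1{240},\tfrac1{24},\tfrac1{16}).
\]
The main theorem of \cite{MTT} evaluates $N_g^{(i)}(X)$ with error $O(X^{1-1/400+\eps})$. We replace $1/400$ by $1/15$.

\begin{theorem}\label{T:1}
\[
N_g^{(i)}(X)=\Bigg(C^{(i)}\frac{506874}{506875}\prod_{p\equiv1\ (5)}\frac{p^4+p^3+2p^2+2p}{p^4+p^3+2p^2+2p+1}\Bigg)X+O(X^{1-\frac1{15}+\eps}).
\]
\end{theorem}

The same error term holds for every genus number and every moment. Put
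\[
P(z)=\Big(1+\frac{z-1}{506875}\Big)\prod_{p\equiv1\ (5)}\Big(1+\frac{z-1}{p^4+p^3+2p^2+2p+1}\Big)=\sum_{k\ge0}P_kz^k.
\]

\begin{theorem}\label{T:2}
For each $k\ge0$, the number of $K\in\mathcal F^{(i)}(X)$ with $g_K=5^k$ is $C^{(i)}P_kX+O(X^{14/15+\eps})$.
\end{theorem}

In \cite{MTT} this count has error $o(X)$ when $k\geq1$.

\begin{theorem}\label{T:3}
For each fixed $s\in\C$,
\[
\sum_{K\in\mathcal F^{(i)}(X)}g_K^s=C^{(i)}P(5^s)X+O(X^{14/15+\eps}).
\]
In particular, $\#\mathcal F^{(i)}(X)=C^{(i)}X+O(X^{14/15+\eps})$.
\end{theorem}

The last assertion also appears to be new. The first power saving for quintic fields is due to Shankar and Tsimerman \cite{ST}, and the best error term we know of in print is $O(X^{199/200+\eps})$; see Ellenberg, Pierce, and Wood \cite{EPW}. These results rest on Bhargava's lattice point count, whose error is $O(X^{39/40})$. The estimates of Bhargava, Cojocaru, and Thorne announced in \cite{MTT} also have exponent $39/40$. Our exponent is smaller than this, and smaller than the value $39/41$ that Landau's method suggests for a zeta function of degree $40$. We do not use the announced estimates.

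A secondary term of order $X^{5/6}$ is known for cubic fields \cite{BST,TT} and for smoothed counts of quartic fields \cite{ST2}. The ideal result would be a quintic analogue. We do not obtain one, and we have no reason to think that $14/15$ is optimal.

The proof starts from Bhargava's averaging method. We pass Landau's exponent by van der Corput differencing in all forty variables. Hough and Lee \cite{HL} used such differencing for binary cubic forms, and Heath-Brown \cite{HB} used an averaged form of it in the circle method. The nondegeneracy we need comes from an inequality of Rydin Myerson \cite{RM} and a bound for the singularities of the discriminant. To sieve, we pass from rings to overrings, as in \cite{BST,BTT}. The main sieve weight is then a sum over lattices, which we show are usually not very skew.

\section{Counting quintic fields with specified local completions}

A \emph{local weight} at $p$ is a complex-valued function $\sigma_p$ on the isomorphism classes of \'etale quintic $\Q_p$-algebras. Set
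\[
C_p(\sigma_p)=\frac1{m(p)}\sum_F\frac{\sigma_p(F)}{\Disc_p(F)\,\#\Aut(F)},\qquad m(p)=1+p^{-1}+2p^{-2}+2p^{-3}+p^{-4}.
\]
The mass formulas recalled in \cite[\S2]{MTT} say that $C_p(1)=1$, and that the totally ramified fields contribute $p^{-4}/m(p)$ to $C_p(1)$.

\begin{theorem}\label{T:count}
Suppose that the weights $\sigma_p$ are uniformly bounded. For $p>p_0$, suppose that $\sigma_p$ takes a single value $z_p$ on the totally ramified fields and the value $1$ elsewhere. Then
\[
\sum_{K\in\mathcal F^{(i)}(X)}\prod_p\sigma_p(K\otimes\Q_p)=C^{(i)}\prod_pC_p(\sigma_p)\cdot X+O(X^{14/15+\eps}).
\]
The implied constant depends only on $\eps$, $p_0$ and the bound for the weights.
\end{theorem}

The proof ends in Section \ref{S:sieve}. We enlarge $p_0$ by a bounded amount whenever convenient, so that statements about fixed varieties over $\Q$ persist modulo $p>p_0$. We write $q\sim Q$ for $Q\le q<2Q$, and $\ell(L)$ for the last successive minimum of a lattice $L$.

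Let $G=\mathrm{GL}_4\times\mathrm{SL}_5$ act on the space $V$ of quadruples of alternating $5\times5$ matrices, with entries $a_{ij},b_{ij},c_{ij},d_{ij}$. We view $v\in V$ as a linear map $t\mapsto v(t)$ from $4$-space to alternating matrices. The discriminant $\Delta$ is irreducible of degree $40$, and $\Delta(gv)=\chi(g)\Delta(v)$ with $\chi(g)=(\det g_4)^{10}$. The set $\Delta\ne0$ is one geometric orbit, with finite stabilizers, and splits into three real orbits, one for each signature. The determinant of the map $\mathfrak g\to V$, $Y\mapsto Yv$, is a nonzero multiple of $\Delta(v)$, and the Hessian of $\log\Delta$ is nondegenerate \cite{kimura}.

We use the following facts from \cite{B08,B10,OD}.
\begin{itemize}
\item Each $v$ defines a quintic ring $R(v)$ of discriminant $\Delta(v)$, whose structure constants are polynomials in $v$. It comes with a basis of $R(v)/\langle1\rangle$, on which $g$ acts by $(\det g_4)g_4$. Every quintic ring over $\Z$ or $\Z_p$ arises in this way.
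\item If $\Delta(v)\neq0$ in characteristic zero, the scheme of $t\in\mathbb P^3$ with $\operatorname{rank}v(t)\le2$ is $\operatorname{Spec}R(v)$, embedded as five points in general position. These are the \emph{zeros} of $v$.
\item For a finite algebra $A$ over a field, let $\ed(A)$ be the largest embedding dimension of a geometric local factor. Suppose that $\Disc R\ne0$ and $\ed(R/pR)\le2$ for all $p$. Then $R$ has a unique resolvent, so it comes from a single $G(\Z)$-orbit, with stabilizer $\Aut(R)$. Indeed, O'Dorney \cite{OD} shows that the resolvent is forced at $p$ unless $R/pR$ is ``very degenerate'', and such algebras have $\ed\ge3$.
\end{itemize}

The next lemma can also be read off from the known $b$-function of $\Delta$.

\begin{lemma}\label{L:lct}
The log canonical threshold of $\Delta$ is at least $2/3$. That is, $|\Delta|^{-2s}$ is locally integrable on $V(\C)$ for $s<2/3$.
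\end{lemma}

\begin{proof}
Fix a small ball $\Omega$ in the open orbit. Since $|\Delta|^{-2}dv$ is invariant, it suffices to prove the convergence of
\[
\int_{G(\C)}|\chi(g)|^{2-2s}\vol\{v\in\Omega:|gv|\le1\}\,dg.
\]
Write $g=k_1ak_2$, with $k_j$ unitary and $a$ diagonal with positive entries $\alpha_1\ge\dots\ge\alpha_4$ and $\beta_1\ge\dots\ge\beta_5$. The Haar density is $\ll h(a)^2$, where $h(a)=\prod\alpha_k^{5-2k}\prod\beta_i^{6-2i}$. The volume is $\ll\prod(\alpha_k\beta_i\beta_j)^{-2m_{kij}}$ for any numbers $m_{kij}\in[0,1]$ attached to the forty coordinates. Take the value $1$ on
\[
a_{12},a_{13},a_{14},a_{15},a_{23},a_{24},\ b_{12},b_{13},b_{14},b_{23},\ c_{12},c_{13},
\]
the value $1/3$ on $a_{25},b_{24},c_{23},d_{12}$, and $0$ elsewhere. Then $\prod(\alpha_k\beta_i\beta_j)^{m_{kij}}=\chi(a)^{1/3}h(a)$, so the integrand is $\ll\chi(a)^{4/3-2s}$. It vanishes unless $\chi(a)\ll1$ and $|\log a|\ll1+|\log\chi(a)|$, because the orbit map onto $\{\Delta\ne0\}$ is finite. The integral therefore converges.
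\end{proof}

\begin{corollary}\label{C:local}
\textup{(a)} An \'etale quintic $\Q_p$-algebra of discriminant $p^d$ has $\ll(k+1)^{40}p^{\lfloor(d+2k)/3\rfloor}$ orders of index $p^k$.

\textup{(b)} The locus in $V$ where $R(v)$ has at most two geometric points has codimension at least $2$. The locus where $\ed R(v)\ge2$ has codimension at least $3$. The locus where $\ed R(v)\ge3$ or $R(v)$ is geometrically local has codimension at least $4$.
\end{corollary}

\begin{proof}
Apply the formulas of Igusa and Denef for the local zeta function in terms of a resolution \cite{denef}. With Lemma \ref{L:lct}, they give, uniformly in $p$,
\begin{equation}\label{E:igusa}
\vol\{v\in V(\Z_p):p^n\mid\Delta(v)\}\ll(n+1)^{40}p^{-\lceil2n/3\rceil}.
\end{equation}
The $G(\Z_p)$-orbit of $v$ has volume $\asymp|\Delta(v)|_p$, and each orbit accounts for at most $120$ orders. This gives (a).

For (b), it suffices by Lang--Weil to count points modulo large $p$. On the first locus the trace form has rank at most $2$, so $p^3\mid\Delta$. For the others, pass to the maximal unramified extension of $\Z_p$. A nonmaximal local order of rank $l$ with $b$ branches has discriminant valuation at least $l-b+2\max(1,b-1)\ge l$. If $l=3$ or $4$ and its reduction has embedding dimension $l-1$, then it has content divisible by $p$, and the valuation is at least $2(l-1)$. Thus $p^4\mid\Delta$ on the second locus. On the third, either $p^5\mid\Delta$ or $R(v)$ is maximal and totally ramified, and the latter $v$ form $O(1)$ orbits of volume $O(p^{-4})$. Now use \eqref{E:igusa}.
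\end{proof}

\section{Lattice points of bounded discriminant}

Put $f=\log|\Delta|$, and write $f'_z,f''_z,f'''_z$ for its derivatives at $z$. By homogeneity, $f'_z(z)=40$ and $f'''_z(z,\cdot,\cdot)=-2f''_z$.

\begin{lemma}\label{L:cubic}
For $z$ in a compact subset of $\{\Delta\ne0\}\subset V(\R)$ and $0<\eta\le1$,
\[
\vol\{(x,y):|x|,|y|\le1,\ |f'''_z(x,y,\cdot)|\le\eta\}\ll\eta^{27-\eps}.
\]
\end{lemma}

\begin{proof}
Let $C$ be a nonzero real symmetric trilinear form in $n$ variables, and let $d$ be the dimension of the complex cone $\{h:C(h,h,\cdot)=0\}$. Rydin Myerson \cite[Proposition 1.3]{RM} shows that $O(B^{n+d+\eps})$ pairs of integer vectors satisfy $|x|,|y|,|C(x,y,\cdot)|\ll B$. Rounding to integers turns this into the volume bound $\eta^{n-d-\eps}$. The forms $f'''_z$ are equivalent under bounded linear maps to finitely many fixed forms, so it remains to prove $d\le13$.

Let $S$ be a component of the cone of dimension $d$. Define $R_h\in\operatorname{End}V$ by $R_h(Yz)=Yh$ for $Y\in\mathfrak g$. As $f'_v(Yv)$ is independent of $v$, we have $f'_{z+sh}=f'_z(1+sR_h)^{-1}$. For $h\in S$ the coefficient $f'_zR_h^2$ of $s^2$ vanishes, and hence so do all later coefficients. The logarithmic derivative of the polynomial $\Delta(z+sh)=\Delta(z)\det(1+sR_h)$ is then a polynomial in $s$, so it is zero. Thus $R_h$ is nilpotent and $\Delta(h+tz)=t^{40}\Delta(z)$.

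Put $\mathcal O=\C[t]/(t^{40})$. The map $G(\mathcal O)\times S\to V(\mathcal O)$ given by $(g,h)\mapsto g(h+tz)$ lands in the scheme of jets on which $\Delta=0$. At $(1,h)$, with $h$ a smooth point, its differential has image $(t+R_h)V(\mathcal O)+T_hS$. The constants $V(\C)$ are a complement to the first summand, so this image has codimension $40-d$. By Musta\c t\u a's theorem \cite{mustata}, the jet scheme has codimension at least $40$ times the log canonical threshold. Hence $40-d\ge80/3$.
\end{proof}

Fix a nonnegative $\varphi\in C_c^\infty(V(\R)\setminus\{\Delta=0\})$, and put $F=\varphi\cdot1_{1/2<|\Delta|\le1}$.

\begin{proposition}\label{P:lattice}
If $L\subset V(\R)$ is a lattice with $\ell(L)\ll1/N$ and $N\gg1$, then for every $v_1\in V(\R)$,
\[
\det(L)\sum_{v\in v_1+L}F(v)=\int F+O(N^{-8/3}).
\]
\end{proposition}

\begin{proof}
Splitting into cosets of a sublattice, we may assume $L=N^{-1}\Gamma$, with $\Gamma$ in a compact set of lattices. The same device lets us decrease $N$ at will. Write $\e(x)=e^{2\pi ix}$.

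\emph{Frequency decomposition.} Bound the sharp cutoff above and below by functions of $f$ smoothed at scale $N^{-8/3}$. This changes the integral by $O(N^{-8/3})$. Decompose their Fourier transforms dyadically. The frequencies below $N^{1/2}$ give the integral, up to a negligible error, by Poisson summation. Those above $N^{8/3+\eps}$ are negligible. We are left with sums
\[
E(T)=N^{-40}\sum_v\varphi(v)\psi\big(T(f(v)-c)\big),
\]
whose corresponding integrals are negligible. Here $c=O(1)$, the function $\psi$ is uniformly Schwartz, and $\hat\psi$ is supported on $|t|\asymp1$. For $N^{1/2}\le T\le N^{3/2}$, Poisson summation and stationary phase give $E(T)\ll T^{-20}(1+T/N)^{40}\ll N^{-10}$.

For larger $T$, write $\lesssim$ for a bound that holds up to a factor $T^\eps$, and put
\[
\delta=T^{-1/3},\qquad H=N\delta,\qquad J=1/(H\delta).
\]
We will show that
\begin{equation}\label{E:vdc}
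E(T)\lesssim T^{-1/2}H^{-25/2}\qquad(N^2\le T\le N^{8/3+\eps}).
\end{equation}
This is $\ll N^{-49/18+O(\eps)}$, and $49/18>8/3$. For $N^{3/2}\le T\le N^2$ we first decrease $N$ to $T^{1/2}$, obtaining $E(T)\lesssim T^{-31/12}$. So \eqref{E:vdc} suffices. In its range, $H\le J\le H^8$.

\emph{Differencing.} Up to a negligible error, we may restrict $E(T)$ smoothly to $|f-c|\ll\delta^2$. Use a continuous partition of unity, indexed by the points $z$ of the hypersurface $f=c$, and Fourier inversion. Then $E(T)$ is bounded by an average, over $z$ and $|t|\asymp1$, of $\delta^{-39}N^{-40}|\Sigma|$, where
\[
\Sigma=\sum_v\omega_z(v)\,\e(tTf(v)).
\]
Here $\omega_z$ is a smooth bump adapted to the box $\{z+x:|x|\ll\delta,\ |f'_z(x)|\ll\delta^2\}$.

Expand $|\Sigma|^2$ as a sum over $v$ and $v+h/N$, with $h\in\Gamma$. On the box, the phase $tT(f(v+h/N)-f(v))$ differs from an affine function of gradient $tTf''_zh/N$ by a function whose $j$th derivatives are $O(\delta^{-j})$ for $j\geq1$. Poisson summation in $v$ therefore gives $|\Sigma|^2\ll H^{40}\delta\,\mathcal M$, up to a negligible error. Here $\mathcal M$ counts the pairs $(h,k)\in\Gamma\times\Gamma^*$ for which
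\begin{equation}\label{E:major}
|h|\lesssim H,\qquad|f'_z(h)|\lesssim1/J,\qquad|k-t(J/H)f''_zh-sf'_z|\lesssim1/H
\end{equation}
for some $|s|\lesssim J$. We may take $s\in H^{-1}\Z$. Rescaling $z$ by $|t|^{-1/2}$, and changing the sign of $h$ if necessary, we may set $t=1$ and let $z$ range over a compact subset of $\{\Delta\neq0\}$ with Lebesgue measure. By Cauchy's inequality, \eqref{E:vdc} follows from
\begin{equation}\label{E:M}
\int\mathcal M\,dz\lesssim H^{15}.
\end{equation}

\emph{Proof of \eqref{E:M}.} If $h=0$ and $k\ne0$, the direction of $f'_z$ must be within $\lesssim1/(H|k|)$ of that of $\pm k$. So $h=0$ contributes $\lesssim1+JH^{-39}\ll1$.

For $h\ne0$, replace $z$ by $z+y/J$ and average over $|y|\le1$. By Taylor's theorem, \eqref{E:major} then implies
\[
|f'_z(h)|\lesssim H/J,\qquad|k-(J/H)f''_zh-sf'_z-f'''_z(x,y,\cdot)|\lesssim1/H,
\]
where $x=h/H-sz/(2J)$. Given $z,h,s$, there are $\lesssim1$ choices of $k$. For each of them, the admissible $y$ have measure at most
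\[
m_z(x)=\vol\{|y|\le2:|f'''_z(x,y,\cdot)|\lesssim1/H\}.
\]
Apart from the constant in its definition, this quantity is unchanged when $z$ and $x$ move by $\lesssim1/H$.

Now let $z$ range over a ball of radius $1/H$ and center $z_1$. The gradient of $z\mapsto f'_z(h)$ has size $\asymp|h|\gg1$. So the condition $|f'_z(h)|\lesssim H/J$ holds on a proportion $\lesssim H^2/J$ of the ball, and it forces $|f'_{z_1}(h)|\lesssim1$. Thus $f'_{z_1}(x)=-20s/J$ up to an error $\lesssim1/H$. It follows that $\lesssim J$ pairs $(h,s)$ put $x$ in any given ball of radius $1/H$. The average contribution of $h\ne0$ is therefore
\[
\lesssim\frac{H^2}{J}\cdot J\cdot H^{40}\int_{|x|\lesssim1}m_{z_1}(x)\,dx\lesssim H^{15},
\]
by Lemma \ref{L:cubic}.
\end{proof}

\section{Pairs of zeros and their lattices}

For a line $e$ in $5$-space and a plane $W$ in $4$-space, let
\[
U_{e,W}=\{v\in V:v(t)e=0\text{ for all }t\in W\}.
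\]
This subspace has codimension $8$. The triples $(v,e,W)$ with $v\in U_{e,W}$ form a smooth variety $\tilde V$ of dimension $40$. Let $d(v)$ be the dimension of the fiber of $\tilde V\to V$ over $v$. For $v\in V(\F_p)$, let $\rho_p(v)$ be the number of $\F_p$-points of this fiber.

\begin{lemma}\label{L:pairs}
\textup{(a)} If $\Delta(v)\ne0$, the fiber has ten points. For $j\ge1$, the locus $d(v)\ge j$ has codimension at least $2j+1$.

\textup{(b)} There is a closed subset of $\{\Delta=0\}$, of codimension at least $2$ in $V$, outside which $\rho_p(v)$ is the number of codimension one subalgebras of $R(v)$, for all $p>p_0$.
\end{lemma}

\begin{proof}
Let $\Delta(v)\ne0$. If $v\in U_{e,W}$, the forms $v(t)$ with $t\in W$ descend to a $4$-dimensional space. Their Pfaffian cuts out two zeros of $v$, which span $W$. Conversely, the kernels at two zeros meet in at least a line $e$. They meet in no more, since otherwise every point of $W$ would be a zero. So the fiber consists of the ten pairs of zeros.

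Stratify $\tilde V\times_V\tilde V$ by $i=\dim(W\cap W')$ and by whether $e=e'$. The annihilator of $U_{e,W}$ is $W\otimes(e\wedge*)$. Hence the strata, which are irreducible, have dimension $40+i-i^2$ if $e\ne e'$ and $40-(i-2)^2$ if $e=e'$. For each $i\in\{0,1,2\}$ exactly one has dimension $40$. It dominates $V$, because two pairs of zeros can have $i$ points in common. Over a proper closed subset of $V$, the fiber product therefore has dimension at most $39$. This proves (a).

By \cite{FO}, the codimension one subalgebras of $R(v)$ are the preimages of $\F_p$ in its quotients of dimension two. So they are counted by the Hilbert scheme $\mathcal H\to V$ of length two subschemes of $\operatorname{Spec}R(v)$. At the generic point of $\Delta=0$, the ring $R(v)$ is \'etale locally $\mathcal O^3\times\mathcal O[\sqrt\Delta]$. There $\mathcal H$ consists of four copies of $\mathcal O$ and three of $\mathcal O[\sqrt\Delta]$. Thus $\mathcal H$ and $\tilde V$ are both finite and normal over $V$ outside a subset of $\{\Delta=0\}$ of codimension $2$ in $V$. They have the same generic fiber, so they are isomorphic there.
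\end{proof}

We need two elementary counts. First, there are
\begin{equation}\label{E:schmidt}
\ll\prod_at_a^{\,n+k+1-2a}
\end{equation}
rank $k$ sublattices of $\Z^n$ with successive minima $\asymp t_1\le\dots\le t_k$ (compare \cite{schmidt}). Indeed, each has $\gg\prod_{a<b}t_b/t_a$ bases with these lengths. In particular $O(H^{n+\eps})$ sublattices have determinant at most $H$. The second count is the following.

\begin{lemma}\label{L:box}
Let $q$ be squarefree. For $p\mid q$, let $Y_p\subset\mathbb A^n_{\F_p}$ have codimension at least $c$ and be defined by $O(1)$ equations of degree $O(1)$. In a box with sides $1\le s_1\le\dots\le s_n$, the proportion of integer points that lie in $Y_p$ for all $p\mid q$ is $\ll q^\eps\prod_{i\le c}\min(s_i,q)^{-1}$.
\end{lemma}

\begin{proof}
By successive fibration, $Y_p$ is a union of $O(1)$ sets, on each of which there are $c$ indices $i$ such that $x_1,\dots,x_{i-1}$ leave $O(1)$ values for $x_i$. Fix one set for each $p$, and let $q_i$ be the product of the primes that use the index $i$. Apart from a factor $q^\eps$, in choosing $x_i$ we save $\min(s_i,q_i)\ge\min(s_i,q)^{\log q_i/\log q}$. These exponents lie in $[0,1]$ and sum to $c$.
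\end{proof}

For squarefree $q$, a choice of $(e,W)$ modulo each $p\mid q$ defines a lattice $L\subset V(\Z)$ of index $q^8$. The indicator functions of these $q^{8+o(1)}$ lattices sum to $\rho_q=\prod_{p\mid q}\rho_p$. Put
\[
D(q,M)=q^{-8}\sum_L\#\{\xi\in L^*:0<|\xi|\le1/M\},\qquad\theta=\frac{13}{40}.
\]

\begin{proposition}\label{P:dual}
If $M\gg Q^\theta$, then $\sum_{q\sim Q}D(q,M)\ll Q^{1+\eps}(Q^\theta/M)^3$.
\end{proposition}

\begin{proof}
After multiplying by $q$, we are counting nonzero $\xi\in\Z^4\otimes\wedge^2\Z^5$ with $|\xi|\ll B=Q/M$ that lie in $W\otimes(e\wedge\F_p^5)$ for all $p\mid q$. View $\xi$ as a $4\times10$ matrix. Dividing $\xi$ and $q$ by their common factor, we may assume $\xi\not\equiv0$ modulo each $p\mid q$.

Write $q=q_1q_2$, where $\xi$ has rank $j$ modulo the primes dividing $q_j$. Modulo a prime of rank one, $\xi=t\otimes\omega$ with $\omega$ decomposable, and there are $O(p^3)$ choices of $(e,W)$. Modulo a prime of rank two, $(e,W)$ is unique. So $\xi$ is counted with weight $\ll Q^\eps q_1^{-5}q_2^{-8}$.

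\emph{Case 1: the rows of $\xi$ lie in $b\wedge\Z^5$ for some primitive $b\in\Z^5$.} Let $\Omega$ be the lattice they generate, and let $k\le4$ be its rank. Each $\Omega$ arises from $\ll(B^k/\det\Omega)^4$ matrices.

Suppose $k\ge2$. The lattice $\Omega'=q^{-1}\Omega\cap\wedge^2\Z^5$ contains $\Omega$ with index $I=q_1^{k-1}q_2^{k-2}$, and each $\Omega'$ arises from $\ll Q^\eps q_1^{k-1}q_2^{2(k-2)}$ lattices $\Omega$. We have $\Omega'=b\wedge Y$ for a lattice $Y\ni b$ in $\Z^5$, and $\det\Omega'=|b|^{k-1}\det Y$. So $O(H^{5+\eps})$ lattices $\Omega'$ have determinant at most $H$. For fixed $q$ the total contribution is
\[
\ll Q^\eps q_1^{k-6}q_2^{2k-12}(B^k/I)^5\ll Q^\eps B^{5k}Q^{-3k-2}\ll Q^\eps(Q^{3/10}/M)^{5k}.
\]
If $k=1$, then $q_2=1$ and $\Omega=\wedge^2Y$ with $Y$ of rank two. The contribution is $\ll Q^\eps B^5Q^{-5}$. Both bounds are acceptable.

\emph{Case 2: all other $\xi$.} Let $t$ span the column space modulo $q_1$, and consider $e$ modulo $q_2$. Take reduced bases $(t_a)$ of $\Gamma_t=\Z t+q_1\Z^4$ and $(e_i)$ of $\Gamma_e=\Z e+q_2\Z^5$, and write
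\[
|t_a|\asymp q_1Q^{-x_a},\qquad|e_i|\asymp q_2Q^{-y_i}.
\]
We ignore errors $O(1/\log Q)$ in these exponents. Then $(x;y)$ lies in the simplex
\[
x_1\ge\dots\ge x_4\ge0,\qquad y_1\ge\dots\ge y_5\ge0,\qquad\textstyle\sum x_a+\sum y_i=1,
\]
and $\sum x_a=\log_Qq_1$. Apply \eqref{E:schmidt} to $q_1\Gamma_t^*$ and $q_2\Gamma_e^*$. It shows that, for given dyadic sizes, there are $\ll Q^{\sum(2a-1)x_a+\sum(2i-1)y_i}$ choices of $(q_1,t,q_2,e)$.

The matrix $\xi$ lies in the lattice with nearly orthogonal basis $t_a\otimes(e_i\wedge e_j)/q_2$, $i<j$. Its $(a;ij)$ coordinate is $\ll Q^{x_a+y_i+y_j}/M$. As we are not in Case 1, some coordinate with $i\ge2$ is nonzero, so
\begin{equation}\label{E:cut}
x_1+y_2+y_3\ge\log_QM\ge\theta.
\end{equation}

Write $\xi=\sum t_a\otimes\omega_a$. The primes dividing $q_1$ but not $t_1$ have product $\gg Q^{x_1}$. Modulo each of them, decomposability confines $\omega_1$ to a variety of codimension $3$, once the other $\omega_a$ are given. By Lemma \ref{L:box}, we may therefore omit $x_1$ from the exponents of the three smallest ranges with $a=1$. These are not the ranges $(1;12)$, $(1;13)$, $(1;23)$, each of which supplies a factor $Q^\theta/M$ by \eqref{E:cut}.

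The contribution is thus $\ll Q^{1+\eps+\Phi(x;y)}(Q^\theta/M)^3$, where
\[
\Phi=\sum_a(2a-7)x_a+\sum_i(2i-10)y_i+\sum_{a,\ i<j}\max(0,x_a+y_i+y_j-\theta),
\]
with $x_1$ omitted from three terms of the last sum, chosen to make $\Phi$ as large as possible. This function is convex. On the left below are all the vertices of the simplex except $v_*=(0;1,0,0,0,0)$. On the right are the points where the edges from $v_*$ meet the hyperplane $x_1+y_2+y_3=\theta$. The omission of $x_1$ is used only in the first entry on the left.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|r||l|r}
(x;y)&40\Phi\le&40\,(x;y)&40\Phi\le\\\hline
(1,0,0,0;0)&-11&(13,0,0,0;27,0,0,0,0)&-5\\
(\frac12,\frac12,0,0;0)&-20&(13,13,0,0;14,0,0,0,0)&-96\\
(\frac13,\frac13,\frac13,0;0)&-110&(13,13,13,0;1,0,0,0,0)&-113\\
(\frac14,\frac14,\frac14,\frac14;0)&-80&&\\
(0;\frac12,\frac12,0,0,0)&-4&(0;27,13,0,0,0)&-18\\
(0;\frac13,\frac13,\frac13,0,0)&-68&(0;27,\frac{13}2,\frac{13}2,0,0)&-5\\
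(0;\frac14,\frac14,\frac14,\frac14,0)&-32&(0;\frac{41}2,\frac{13}2,\frac{13}2,\frac{13}2,0)&-44\\
(0;\frac15,\frac15,\frac15,\frac15,\frac15)&-40&(0;14,\frac{13}2,\frac{13}2,\frac{13}2,\frac{13}2)&-70
\end{array}
\]
The convex hull of these points contains the region \eqref{E:cut}. Hence $\Phi\le0$ there.
\end{proof}

Put $\rho^\circ_p=\rho_p\cdot1_{d(v)\le1}$ and $\rho^\circ_q=\prod_{p\mid q}\rho^\circ_p$, where all primes exceed $p_0$. Then $\rho_p^\circ(v)\ll p$ always, and $\rho_p^\circ(v)\le10$ if $p\nmid\Delta(v)$. A bar over a periodic function denotes its mean.

\begin{proposition}\label{P:equi}
There are numbers $E(q)\ge0$, with $\sum_{q\le Q}E(q)/q\ll Q^\eps$, for which the following holds. Let $\gamma\in\mathrm{GL}(V(\R))$ satisfy $\|\gamma^{-1}\|\ll1/\Lambda$. If $(q,r)=1$ and $rq^\theta\ll\Lambda$, then for every $v_1\in V(\Z)$,
\[
\frac{r^{40}}{|\det\gamma|}\sum_{v\equiv v_1\ (r)}\rho_q^\circ(v)F(\gamma^{-1}v)=\overline{\rho_q^\circ}\int F+O\Big(E(q)\,(rq^\theta/\Lambda)^{8/3}\Big).
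\]
\end{proposition}

\begin{proof}
Consider one lattice $L$, and put $\nu=r\ell(L)/\Lambda$. We measure errors relative to $|\det\gamma|r^{-40}q^{-8}$. By Lemma \ref{L:pairs}(a), the locus $d(v)\ge2$ has preimage of codimension at least $3$ in $\tilde V$. By homogeneity it has codimension at least $3$ in each $U_{e,W}$.

Suppose $\nu\le1$. Remove this locus by inclusion-exclusion over $q'\mid q$. If $q'\nu\le1$, apply Proposition \ref{P:lattice} to $O(q'^{37+\eps})$ cosets of $q'rL$. The error is $\ll q'^{-3+\eps}(q'\nu)^{8/3}$. If $q'\nu>1$, both the sum and its expected value are $\ll q^\eps\nu^3$, by Lemma \ref{L:box} in a reduced basis. The total error is $\ll q^\eps\nu^{8/3}$.

Suppose $\nu>1$. Poisson summation, with a majorant of $F$ whose Fourier transform has compact support, bounds the error by $O(1+\#\{\xi\in L^*:0<|\xi|\ll r/\Lambda\})$.

In either case, transference provides a nonzero $\xi\in L^*$ with $|\xi|\ll1/\ell(L)$. The error is therefore
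\[
\ll q^\eps(rq^\theta/\Lambda)^{8/3}\Big(1+\sum_{j\ge0}2^{8j/3}\#\{\xi\in L^*:0<|\xi|\ll2^{-j}q^{-\theta}\}\Big).
\]
Sum over $L$, and use Proposition \ref{P:dual} with $8/3<3$.
\end{proof}

\section{The cusp and the reducible rings}

Let $G^1=\{g\in G(\R):\chi(g)=1\}$, and let $\mathcal D$ be a fundamental domain for $G(\Z)\backslash G^1$ inside a Siegel set, as in \cite[\S2.1]{B10}. Each $g\in\mathcal D$ is a diagonal element times an element of a fixed compact set. Up to bounded factors, the smallest weight of this diagonal element on $V$ is that of $a_{12}$. We call it $a(g)$.

Let $\alpha_1,\alpha_2,\alpha_3$ and $\beta_1,\dots,\beta_4$ be the logarithms of the ratios of consecutive diagonal entries. They are bounded below. The Haar density is $e^{-h}$, where
\begin{align}
h&=3\alpha_1+4\alpha_2+3\alpha_3+4\beta_1+6\beta_2+6\beta_3+4\beta_4\nonumber\\
&=-4\log a(g)+2\alpha_2+2\alpha_3+\tfrac15(8\beta_1+6\beta_2+14\beta_3+12\beta_4).\label{E:haar}
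\end{align}
In particular $\int_{\mathcal D}a(g)^{-8/3}dg<\infty$.

Call $v$ \emph{irreducible} if $R(v)$ is an order in a field. Part (a) below sharpens \cite[Lemma 11]{B10}. Related estimates appear in \cite{CL,vem}.

\begin{lemma}\label{L:cusp}
Let $\mathcal B$ be a compact subset of $V(\R)\setminus\{\Delta=0\}$, and let $\lambda\gg1$.

\textup{(a)} The integral over $\{g\in\mathcal D:\lambda a(g)\ll1\}$ of the number of irreducible $v\in V(\Z)\cap\lambda g\mathcal B$ is $O(\lambda^{36+\eps})$.

\textup{(b)} There are $O(\lambda^{36+\eps})$ rings $R(v)$ with $v$ reducible and $v\in V(\Z)\cap\lambda g\mathcal B$ for some $g\in\mathcal D$ with $\lambda a(g)\gg1$.
\end{lemma}

\begin{proof}
(a) The set $\lambda g\mathcal B$ lies in a coordinate box of volume $\asymp\lambda^{40}$. For a coordinate $x$ whose side has length $s$, put $[x]=\max(0,-\log s)$. We suppress terms $O(1)$.

By \cite[Lemma 10]{B10}, $v$ is reducible if one of
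\[
a_{25},\ a_{34},\ b_{15},\ b_{24},\ c_{14},\ c_{23},\ d_{13}
\]
vanishes together with all coordinates whose letter and indices are no later. So these seven sides are $\gg1$. Multiplying them shows that the last diagonal entries in $\mathrm{GL}_4$ and $\mathrm{SL}_5$ have product $\ll\lambda^7$. Hence all $\alpha_j,\beta_j$ are $O(\log2\lambda)$.

Put $z=[a_{12}]=-\log(\lambda a(g))$. If $[a_{13}]=0$, only $a_{12},b_{12},c_{12},d_{12}$ contribute, and $\sum[x]\le4z$. Otherwise $[a_{13}]=z-\beta_2$. Comparison with $a_{12}$ and with the seven coordinates above then gives
\begin{gather*}
[a_{14}],[b_{12}]\le z,\quad[a_{15}]\le\beta_1,\quad[a_{23}]\le\beta_3+\beta_4,\quad[a_{24}]\le\beta_4,\\
[b_{13}]\le\alpha_2+\beta_3,\quad[b_{14}]\le\tfrac12(\alpha_2+\beta_1),\quad[b_{23}]\le\tfrac12(\alpha_2+\beta_3),\\
[c_{12}]\le\alpha_3+\beta_2,\quad[c_{13}]\le\alpha_3,\quad[d_{12}]\le\beta_2,
\end{gather*}
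and no other coordinate contributes. In both cases, by \eqref{E:haar},
\[
\sum[x]\le4z+2\alpha_2+2\alpha_3+\tfrac32\beta_1+\beta_2+\tfrac52\beta_3+2\beta_4\le h-4\log\lambda.
\]
The box contains $\ll\lambda^{40}\exp(\sum[x])$ integer points, and (a) follows.

(b) The diagonal entries of the $\mathrm{GL}_4$-component of $g$ are $\gg a(g)\gg1/\lambda$. So every nonzero vector of the Minkowski lattice $R(v)/\Z$ has length $\gg\lambda^5/\lambda$. If $R(v)$ has index $n$ in its maximal order, it contains $n$ times a nontrivial idempotent. Thus $n\gg\lambda^4$.

In a reducible \'etale quintic algebra $K$, the discriminant valuation at each $p>5$ is at most $3$. Corollary \ref{C:local}(a) therefore gives
\[
\sum_{R\subset\mathcal O_K}[\mathcal O_K:R]^{-1-2\eps}\ll|\Disc K|^{\eps/2},
\]
the Euler factors being $1+O(p^{-1-2\eps})$ at unramified primes and $O(1)$ at the others. There are $O(Y^{1+\eps/4})$ such algebras with $|\Disc K|\le Y$, by the counts of fields of degree at most four \cite{DH,baily,B05}. Hence $\sum_R[\mathcal O_K:R]\,|\Disc R|^{-1-\eps}$ converges, where $R$ runs over the orders in all these algebras. Taking $|\Disc R|\ll\lambda^{40}$ and index $\gg\lambda^4$ proves (b).
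\end{proof}

\section{Sieving to maximal orders}\label{S:sieve}

Fix $p>p_0$ and an \'etale quintic $\Q_p$-algebra $K$. For a function $w$ from quintic $\F_p$-algebras to $\C[[u]]$, put
\[
\langle w\rangle=\sum_{R\subset\mathcal O_K}w(R/pR)\,u^{\log_p[\mathcal O_K:R]},
\]
the sum being over orders. For a power series, put $\|\sum c_ku^k\|=\sum|c_k|p^{-28k/15}$.

By Corollary \ref{C:local}(b) and Lemma \ref{L:pairs}, there are closed sets $Z_4\subset Z_3\subset Z_2\subset\{\Delta=0\}$, with $Z_c$ of codimension at least $c$ in $V$, having these properties.
\begin{itemize}
\item Outside $Z_4$, the algebra $R(v)$ has $\ed\le2$ and is not geometrically local.
\item Outside $Z_3$, it has $\ed\le1$, and $d(v)=0$.
\item Outside $Z_2$, it has at least three geometric points, and Lemma \ref{L:pairs}(b) applies.
\end{itemize}

\begin{proposition}\label{P:weights}
There is a function $w_p$, supported on algebras with $\ed\le2$, such that $\langle w_p\rangle=\sigma_p(K)$ for every $K$. For $v\in V(\F_p)$ we have
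\[
w_p(R(v))=1-u\rho_p^\circ(v)+\kappa_p(v),\qquad
\|\kappa_p(v)\|\ll\begin{cases}p^{-56/15}&v\notin Z_2,\\p^{-28/15}&v\in Z_2\setminus Z_3,\\p^{-13/15}&v\in Z_3\setminus Z_4,\\1&v\in Z_4.\end{cases}
\]
\end{proposition}

\begin{proof}
\emph{M\"obius inversion.} For a ring $B$, put $\sigma(B)=z_p$ if $B$ is local with residue field $\F_p$, and $\sigma(B)=1$ otherwise. Let $\mu$ be the M\"obius function of the lattice of orders. Then
\[
\sigma_p(K)=\sum_{R\subset R'}\mu(R,R')\,\sigma(R)\,u^{\log_p[\mathcal O_K:R]}.
\]
If $\mu(R,R')\ne0$, then $R$ is an intersection of maximal subrings of $R'$. By Nakayama's lemma it contains $pR'$. Hence $\sigma_p(K)=\langle w\rangle$, where
\[
w(A)=\sum_{B\subset A}\mu(B,A)\,\sigma(B)\,u^{\dim A/B}.
\]
Hall's formula bounds the coefficients by numbers of chains. Counting chains of subspaces, the coefficients of $u,\dots,u^4$ are $\ll p^3,p^5,p^6,p^6$. So $\|w(A)\|\ll p^{19/15}$ for all $A$.

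If $\ed(A)\le1$, then $A$ has $O(1)$ maximal subalgebras, and if $\ed(A)=2$ it has $O(p)$. This follows from the description of minimal ring extensions in \cite{FO}. Counting chains of intersections of maximal subalgebras, we find that the coefficient of $u^k$ is $O(1)$ in the first case and $O(p^k)$ in the second. Outside $Z_2$, the coefficient of $u$ is $-\rho_p^\circ(v)$.

\emph{Removing the algebras with $\ed\ge3$.} We describe a local algebra by its Hilbert function. The algebras in question are $A_0$ of type $(1,4)$, the product $A_1$ of $\F_p$ with the algebra of type $(1,3)$, and the algebras $A_Q$ of type $(1,3,1)$. Here $Q$ is the nonzero ternary quadratic form, up to similarity, given by multiplication. We claim that
\begin{align*}
\langle1_{A_0}\rangle&=u^4\langle1\rangle,\\
\langle1_{A_1}\rangle&=u^3\langle\#\{\text{direct factors }\F_p\}\rangle,\\
\langle1_{A_Q}\rangle&=u^3\langle\#\{\text{ideals }I:\dim I=1,\ I^2=0\}\rangle\\
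&\qquad-u^4\langle\#\{\text{subalgebras of codimension one}\}\rangle&&(\operatorname{rank}Q=1),\\
\langle1_{A_Q}\rangle&=u^5\langle\#\{\text{hyperplanes }H\ni1:Q_H\text{ similar to }Q\}\rangle&&(\operatorname{rank}Q\ge2).
\end{align*}
In the last line $Q_H$ is the form $H/\F_p\to A/H$ given by squaring.

If $(R,\m)$ is a nonmaximal local order, then $R'=(R:\m)$ is a ring, and $pR'$ is the preimage of the socle of $R/pR$. For $A_0$ this gives $R=\Z_p+pR'$, which proves the first formula. The same argument on the quartic factor proves the second.

For the third, take a pair $(R',I)$ and let $R$ be the preimage of $\F_p+I$ in $R'$. It has index $p^3$, and the socle of $R/pR$ contains the three-dimensional ideal $pR'/pR$. So $R/pR$ is $A_Q$ with $Q$ of rank one, or $A_0$. Each $R$ of the first kind arises exactly once, from $R'=(R:\m)$. Each $R=\Z_p+pR''$ of the second kind arises once for every subring $R'$ of index $p$ in $R''$.

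For the fourth, lift an orthogonal basis for $Q$ to $x_1,x_2,x_3\in\m$, with $x_1^2,x_2^2\notin pR$. For $\{i,j,k\}=\{1,2,3\}$, write $x_ix_j=py_k$. The three products $x_ky_k$ are equal, so each $y_k$ lies in $\m$. For $i=2,3$, write $x_i^2-c_ix_1^2=py$ with $c_i\in\Z_p$. Multiplying by the remaining $x_k$ shows that $y\in\m$. Thus
\[
\m^2=p\m+Rx_1^2=p\m+Rx_2^2,\qquad\text{and hence}\qquad\m^3=p\m^2.
\]
So $R'=p^{-2}\m^2$ is a ring, $\tilde H=p^{-1}\m$ has index $p$ in it, and $R=\Z_p+p\tilde H$ has index $p^5$. Conversely, take any $(R',H)$ with $Q_H\ne0$, and let $\tilde H$ be the preimage of $H$. Then $\Z_p+p\tilde H$ has reduction $A_{Q_H}$ and satisfies $\m^2=p^2R'$. This proves the claim.

The four formulas define a linear operator $\mathcal T$, divisible by $u^3$, with $\langle w'1_{\ed\ge3}\rangle=\langle\mathcal Tw'\rangle$ for all $w'$. All the counts in them are $O(p^3)$. When $\ed(A)\le1$, all but the last are $O(1)$. Hence $\|\mathcal Tw'(A)\|\ll p^{-39/15}\sup\|w'\|$, and the exponent improves to $-84/15$ when $\ed(A)\le1$. Put
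\[
w_p=1_{\ed\le2}\sum_{j\ge0}\mathcal T^jw.
\]
Then $\langle w_p\rangle=\langle w\rangle$. The terms with $j\ge1$ have total norm $O(p^{-4/3})$, and $O(p^{-13/3})$ when $\ed(A)\le1$. The stated bounds follow.
\end{proof}

Large moduli will be handled by a form of the geometric sieve \cite{ekedahl,B14}. Let $r_c(v)$ be the product of the primes $p>p_0$ for which $v\bmod p$ lies in $Z_c$.

\begin{lemma}\label{L:ekedahl}
Consider a box in $V(\R)$ with all sides $\gg\Lambda\gg1$ and with coordinates of size $X^{O(1)}$. The sum of $\prod_{c=2}^4\min(r_c(v),\Lambda)$ over its integer points with $\Delta(v)\ne0$ is at most $O(X^\eps)$ times its volume.
\end{lemma}

\begin{proof}
It suffices to treat cubes of side $\Lambda$. After a fixed unimodular change of variables, there are polynomials $F_c(x_c,\dots,x_{40})$, for $1\le c\le4$, with $F_1=\Delta$ and $F_c$ vanishing on $Z_c$ for $c\geq2$. We may arrange that the leading coefficient of $F_c$ in $x_c$ is a nonzero constant.

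Fix which of the $F_c(v)$ vanish, and choose $x_{40},\dots,x_1$ in turn. If $F_c(v)=0$, we save $\Lambda$ in choosing $x_c$. If $F_c(v)\ne0$ and $c\ge2$, then $r_c(v)$ is one of its $O(X^\eps)$ divisors. Let $c'<c$ be the largest index with $F_{c'}(v)\ne0$. The congruence $F_{c'}\equiv0\pmod{r_c}$ saves $X^{-\eps}\min(r_c,\Lambda)$ in choosing $x_{c'}$. No coordinate is used twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
It suffices to treat $X/2<|\Disc K|\le X$. We may weight $K$ by $1/\#\Aut(K)$, since only $O(X^{1/4})$ of the fields are cyclic \cite{CDO}.

Let $w_0(v)=\prod_{p\le p_0}\sigma_p(R(v)\otimes\Q_p)$ if $R(v)$ is maximal at all $p\le p_0$, and let $w_0(v)=0$ otherwise. This function is periodic to a fixed modulus $r_0$. Substitute $u=p^{-2s}$ in $w_p$ and $\kappa_p$, and define
\[
\sum_nw^{(n)}(v)n^{-2s}=w_0(v)\prod_{p>p_0}w_p(R(v)/p),\qquad\sum_m\kappa_{r,m}(v)m^{-2s}=\prod_{p\mid r}\kappa_p(v).
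\]
Then
\begin{equation}\label{E:expand}
w^{(n)}=w_0\sum_{qm=n}\sum_r\mu(q)\,\rho_q^\circ\,\kappa_{r,m},
\end{equation}
where $q$ and $r$ are squarefree, coprime, and have no prime factor $p\leq p_0$. Proposition \ref{P:weights} gives $\overline{\|\kappa_p\|}\ll p^{-56/15}$. Since $56/15-8/3>1$,
\begin{equation}\label{E:conv}
\sum_{r,m}r^{8/3}m^{-28/15}\,\overline{|\kappa_{r,m}|}\ll1.
\end{equation}

Choose $\varphi$ supported in the real orbit of the given signature, with $\int_{G^1}\varphi(g^{-1}v)\,dg=1$ for all $v$ in that orbit satisfying $1/2\le|\Delta(v)|\le1$. Every ring in the support of $w^{(n)}$ has a unique resolvent. By Proposition \ref{P:weights} and unfolding, the sum we want is exactly
\begin{equation}\label{E:unfold}
\sum_n\int_{\mathcal D}\ \sum_{v\text{ irreducible}}w^{(n)}(v)F(\lambda_n^{-1}g^{-1}v)\,dg,\qquad\lambda_n=(X/n^2)^{1/40}.
\end{equation}
Only $n\ll X^{1/2}$ will occur below. Put $\Lambda=\lambda_na(g)$, so that $\|(\lambda_ng)^{-1}\|\ll1/\Lambda$.

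\emph{The cusp and the reducible points.} For each $v$ that occurs,
\[
\sum_n|w^{(n)}(v)|n^{-28/15}\ll\prod_{p>p_0}\|w_p(R(v)/p)\|\ll X^\eps.
\]
In \eqref{E:unfold}, discard the region $\Lambda<1$, and include the reducible $v$ in the region $\Lambda\ge1$. By Lemma \ref{L:cusp}, the terms $n\sim N$ change by
\[
\ll X^\eps N^{28/15}(X/N^2)^{9/10}\ll X^{14/15+\eps}.
\]
Now insert \eqref{E:expand}, and put $\eta=rq^\theta/\Lambda$. Our choice of $\theta$ gives the identity
\begin{equation}\label{E:eta}
\lambda_n^{40}\eta^{8/3}=X^{14/15}a(g)^{-8/3}\cdot q^{-1}\cdot r^{8/3}m^{-28/15}.
\end{equation}

\emph{The terms with $\eta\le1$.} Apply Proposition \ref{P:equi} to each class modulo $r_0r$, with $\gamma=\lambda_ng$. By \eqref{E:eta}, \eqref{E:conv} and the integrability of $a(g)^{-8/3}$, the errors total $O(X^{14/15+\eps})$. The main terms are
\[
\mu(q)\,\overline{w_0}\ \overline{\rho_q^\circ}\ \overline{\kappa_{r,m}}\ \lambda_n^{40}\int F.
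\]
We extend their sum to all $q,r,m$ and $g$. Multiplying the added terms by $\eta^{8/3-\eps}\ge1$ shows that this also costs $O(X^{14/15+\eps})$.

\emph{The terms with $\eta>1$ and $\Lambda\ge1$.} Fix $g$ and a range $n\sim N$. Then $\Lambda$ is fixed up to a constant, and $v$ lies in a box of volume $\asymp X/N^2$ with sides $\gg\Lambda$. Since $q^\theta\min(r,\Lambda)\gg\Lambda$, the contribution of one $v$ is
\[
\ll N^{28/15}\Lambda^{-8/3}\sum_{q\ll N}\frac{\rho_q^\circ(v)}q\sum_r\min(r,\Lambda)^{8/3}\prod_{p\mid r}\|\kappa_p(v)\|.
\]
The sum over $q$ is $O(X^\eps)$, because $\Delta(v)\neq0$. In the sum over $r$, the primes not dividing $r_2(v)$ give a convergent Euler product.

There remain $O(X^\eps)$ divisors $r$ of $r_2(v)$. Write $r=s_2s_3s_4$, where $s_c$ collects the primes at which $c$ is the largest index with $v\in Z_c$. Then $\prod_{p\mid r}\|\kappa_p(v)\|\ll X^\eps s_2^{-5/3}s_3^{-2/3}$, while
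\[
\min(r,\Lambda)^{8/3}\le\min(r_2,\Lambda)\cdot s_2\min(r_3,\Lambda)\cdot\big(s_2s_3\min(r_4,\Lambda)\big)^{2/3}.
\]
By Lemma \ref{L:ekedahl}, the sum over $v$ is therefore
\[
\ll X^{1+\eps}N^{-2/15}\Lambda^{-8/3}\ll X^{14/15+\eps}a(g)^{-8/3}.
\]
This is acceptable after integrating over $g$ and summing over dyadic $N$.

\emph{The constant.} We have proved the asymptotic formula, with leading constant a fixed multiple of $\overline{w_0}\prod_{p>p_0}\overline{w_p}\big|_{u=p^{-2}}$. Each factor depends only on $\sigma_p$ and is $1+O(p^{-28/15})$ uniformly. When $\sigma_p=1$ for all but finitely many $p$, the constant must equal $C^{(i)}\prod_pC_p(\sigma_p)$, by Bhargava's theorem with local conditions (\cite{B10,B14}; see also \cite[\S2]{MTT}). The general case follows by passing to the limit.
\end{proof}

\section{The genus theory of quintic fields}

For a quintic field $K$, let $t(K)$ be the number of totally ramified primes $p\equiv1\pmod5$, increased by one if $K\otimes\Q_5$ is a totally ramified Galois field extension of $\Q_5$. The following is Ishida's formula \cite[Chapter 5]{ishida}, with the condition at $5$ in the form given in \cite[\S3]{MTT}.

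\begin{theorem}[Ishida; McGown--Thorne--Tucker]\label{T:ishida}
If $K$ is not cyclic, then $g_K=5^{t(K)}$. If $K$ is cyclic, then $g_K=5^{t(K)-1}$.
\end{theorem}

There are five totally ramified Galois quintic extensions of $\Q_5$, each of discriminant $5^8$ \cite[\S3]{MTT}. Their contribution to $C_5(1)$ is $1/(5^8m(5))=1/506875$.

\section{Proofs of Theorems \ref{T:1}, \ref{T:2}, and \ref{T:3}}

For $z\in\C$, let $\sigma_p=z$ on the local algebras that contribute to $t(K)$, and let $\sigma_p=1$ on all others. Then $\prod_pC_p(\sigma_p)=P(z)$. Theorem \ref{T:count} gives, uniformly for bounded $z$,
\begin{equation}\label{E:gen}
\sum_{K\in\mathcal F^{(i)}(X)}z^{t(K)}=C^{(i)}P(z)X+O(X^{14/15+\eps}).
\end{equation}
The cyclic fields contribute $O(X^{1/4+\eps})$ to each sum in question. By Theorem \ref{T:ishida}, we may therefore replace $g_K$ by $5^{t(K)}$ throughout.

\begin{proof}[Proof of Theorem \ref{T:1}]
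Take $z=0$ in \eqref{E:gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Extract the coefficient of $z^k$ in \eqref{E:gen} by integrating over $|z|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Take $z=5^s$ in \eqref{E:gen}. The last assertion is the case $s=0$.
\end{proof}

\end{document}
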